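\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,booktabs,microtype}
\usepackage[round,authoryear]{natbib}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\problem}{1\mid r_j,p_j=p\mid\sum_jw_jT_j}

\title{A Short Proof of Strong NP-Hardness for Weighted Tardiness
with Release Dates and Identical Processing Times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jobs of a common length, each with a release date, a due date, and a weight,
are to be processed without preemption on one machine so as to minimize total
weighted tardiness. Chen and Hall recently showed that the decision version is
strongly NP-complete, even if each job is on time when started at its release
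date. Their reduction from MAX-CUT rests on a multistage normalization of
schedules. We give a short, self-contained proof of the same theorem by
reduction from VERTEX COVER. The due dates are chosen so that the cost of a
postponed job contains a perfect square. One summation then gives a lower bound
whose equality case reveals the structure of every schedule within the cost
threshold, so no exchange argument is needed. A graph with $n$ vertices and $m$
edges yields $N=4m+n$ jobs, and no number in the instance exceeds $N^9$. Because
the number of jobs is linear, the reduction also excludes running time
$2^{o(N)}$ under the Exponential Time Hypothesis.
\end{abstract}

\noindent\textbf{Subject classifications:} Computational complexity;
single-machine scheduling.\\
\textbf{AMS classifications (2020):} Primary 90B35; Secondary 68Q17.

\section{Introduction}\label{sec:intro}
A single machine must process $N$ jobs, each of which takes $p$ time units. Job
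$j$ has a release date $r_j$, a due date $d_j$, and a weight $w_j$. All data are
nonnegative integers, and $p$ and the weights are positive. A feasible schedule
gives each job a real start time $s_j\ge r_j$ so that the intervals
$[s_j,s_j+p)$ do not overlap. Job $j$ then completes at $C_j=s_j+p$ and has
tardiness $T_j=\max\{0,C_j-d_j\}$, and the schedule costs $\sum_jw_jT_j$. In the
notation of \citet{graham1979}, minimizing this cost is the problem $\problem$.
Its decision version asks for a schedule of cost at most a given integer $K$.

The complexity of the problem was left open by \citet{akker2010} and by
\citet{gafarov2020}. It was settled by \citet{chenhall2026}, who proved strong
NP-completeness even when $d_j\ge r_j+p$ for all jobs, with all numbers
polynomially bounded in $N$. Most of their proof is spent on transforming an
arbitrary low-cost schedule into a canonical one and on evaluating the result.

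We prove the same statement (Theorem~\ref{thm:main}) without these steps. Each
edge of a graph is represented by four jobs, at least two of which on average
must wait until a final part of the schedule, called the tail. Such a job has
two indices: the time slot $i$ in which it is released, and a target position
$k$ in the tail. We choose its weight and due date so that in tail position $q$
it costs, up to scaling and a small error,
\[
 (\text{a function of $q$ alone})+(q-k)^2+i.
\]
Summing this expression shows that a schedule can meet the threshold only if
every such job runs either in its release slot or in its target position
(Proposition~\ref{prop:structure}). For each edge, two jobs share a target, one
job from each endpoint. One of them must therefore run in its release slot.
Doing so causes a small delay that is charged to its endpoint, and so the
charged vertices form a vertex cover.

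Section~\ref{sec:literature} describes earlier work and what we take from it.
Section~\ref{sec:construction} defines the instance,
Section~\ref{sec:structure} analyzes its low-cost schedules, and
Section~\ref{sec:main} proves the theorem. Section~\ref{sec:conclusion}
concludes.

\section{Related literature}\label{sec:literature}

\subsection{Complexity results}
With arbitrary processing times, total weighted tardiness is strongly NP-hard
even without release dates \citep{lenstra1977}. With equal processing times and
release dates, polynomial algorithms exist for the weighted number of tardy jobs
\citep{baptiste1999} and for unweighted total tardiness \citep{baptiste2000}.
For $\problem$ itself, \citet{akker2010} treat several special cases by linear
programming, and \citet{gafarov2020} give exact algorithms with running time
$O(N^32^N)$ and conjecture NP-hardness.

The only earlier hardness proof known to us is that of \citet{chenhall2026}.
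They extend a MAX-CUT instance to a weighted complete graph and use heavy guard
jobs to separate the vertices in time. Four lemmas then fix the guard and charge
jobs, rematch the early jobs, repair the early set by repeated exchanges, and
make each vertex consistent. Finally, individually tuned charge weights cancel
the linear terms in the cost of the normalized schedule. Their paper also
analyzes an approximation algorithm, which we do not revisit.

A related construction appears in \citet{elffers2014}, who show that meeting
release dates and deadlines is NP-complete for two non-unit job lengths. They
connect distant parts of a schedule through groups of four jobs with nested time
windows, and they transmit a truth value through one unit of idle time.

\subsection{Position of our result}
The theorem is due to Chen and Hall, and so is the general layout of our
instance. We take from them the use of one block per vertex, two jobs with
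slightly different release dates for each vertex--edge incidence, a charge job
that detects a one-unit delay, and a tail of nearly equal weights in which due
dates distinguish the release slots. Our lower bound can be read as the usual
dual bound for an assignment problem \citep{kuhn1955}, although we derive it
directly.

Two ingredients are new. The first is the choice of due dates that completes the
square in Lemma~\ref{lem:tail}. It replaces both the normalization and the
cancellation of linear terms, and it lets all charge jobs have the same weight.
The second is a release offset that grows from block to block, which makes guard
jobs unnecessary. Table~\ref{tab:compare} compares the proofs. The only outside
result used for Theorem~\ref{thm:main} is the NP-completeness of VERTEX COVER.

\begin{table}[htbp]
\centering
\caption{The two reductions, for a graph with $n$ vertices and $m$ edges}
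\label{tab:compare}
\small
\begin{tabular}{@{}lll@{}}
\toprule
 & \citet{chenhall2026} & This paper\\
\midrule
Source problem & MAX-CUT & VERTEX COVER\\
Number of jobs $N$ & $2n^2$ & $4m+n$\\
Guard jobs & One per vertex & None\\
Charge weights & Tuned for each vertex & All equal\\
Low-cost schedules & Normalized by exchanges & Equality case of one bound\\
Largest number & $O(N^{14})$ & At most $N^9$\\
\bottomrule
\end{tabular}
\end{table}

\section{Reduction from VERTEX COVER}\label{sec:construction}
Given a simple graph $G$ and an integer $\kappa$, VERTEX COVER asks whether some
set of at most $\kappa$ vertices contains an endpoint of every edge. This
problem is NP-complete \citep{karp1972}. Number the vertices $1,\ldots,n$ and
the edges $1,\ldots,m$. We may assume that $m\ge1$, hence $n\ge2$, and that
$0\le\kappa\le n$.

\subsection{Slots and job data}
Put
\[
 N=4m+n,\qquad L=2m+n,\qquad W=N^2,\qquad F=N^4,\qquad p=N^5.
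\]

\paragraph{Slots and blocks.}
\emph{Slot} $t$ is the interval $[tp,(t+1)p)$. A job \emph{occupies} the slot in
which it starts. Since every job has length $p$, no two jobs occupy the same
slot.

Divide the slots $1,\ldots,L$ into consecutive \emph{blocks} $1,\ldots,n$, where
block $v$ has $\deg(v)+1$ slots. Let $z_v$ be the last slot of block $v$, so
that $z_n=L$. Assign the other slots of block $v$ to the edges at $v$, one slot
to each edge. Each edge $e$ thus receives a set $I_e$ of two slots, one in the
block of each endpoint. Let $I=\bigcup_eI_e$, so that $|I|=2m$, and let $v(i)$
denote the block containing slot $i\in I$.

\paragraph{Jobs.}
Each vertex $v$ has a \emph{charge job} $Z_v$. Each edge $e$ has four
\emph{edge jobs}, namely the pairs $(i,k)$ with $i\in I_e$ and
$k\in\{2e-1,2e\}$. We write $i_j$ and $k_j$ for the two indices of edge job $j$.
Table~\ref{tab:jobs} gives the data of these $N$ jobs.

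\begin{table}[htbp]
\centering
\caption{The jobs of the instance, all of length $p$}\label{tab:jobs}
\begin{tabular}{@{}llll@{}}
\toprule
Job & Release date & Due date & Weight\\
\midrule
$Z_v$ & $z_vp$ & $(z_v+1)p+v-1$ & $F$\\[1ex]
$(i,k)$ &
$\begin{cases}ip,&k\text{ odd}\\ ip+v(i),&k\text{ even}\end{cases}$ &
$(L+1)p-\left\lceil\dfrac{p\,(k^2+i)}{W-2k}\right\rceil$ & $W-2k$\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Threshold.}
Define
\begin{equation}\label{eq:threshold}
 \Lambda=\sum_{q=1}^{2m}q(W-q)+\sum_{i\in I}i,
 \qquad K=p\Lambda+(\kappa+1)F-1.
\end{equation}

\subsection{Parameter bounds and the cost of a postponed job}

\begin{lemma}[Parameter bounds]\label{lem:bounds}
Every edge job $j$ satisfies $0<w_j<W$ and
\begin{equation}\label{eq:due}
 r_j+p\le Lp+n\le d_j\le(L+1)p.
\end{equation}
Moreover,
\begin{equation}\label{eq:K}
 K<p(\Lambda+1)\le F(p-n).
\end{equation}
\end{lemma}
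\begin{proof}
Let $j=(i,k)$. From $k\le2m$ and $i<L=2m+n$ we get
\[
 2(k^2+i)+2k\le8m^2+8m+2n\le16m^2+n^2\le W.
\]
Hence $w_j=W-2k\ge2(k^2+i)>0$, and the ceiling in Table~\ref{tab:jobs} lies
between $0$ and $\lceil p/2\rceil\le p-n$. This gives both bounds on $d_j$.
Also, $r_j+p\le(i+1)p+n\le Lp+n$.

The first inequality of \eqref{eq:K} holds because $(\kappa+1)F\le NF=p$. For
the second, $2m\le N/2$ and $N\ge6$ give
$\Lambda+1\le(2m)^2W+2mL+1\le N^4/4+N^2/2+1\le F/2$, while $p/2\le p-n$.
\end{proof}

\begin{lemma}[Completing the square]\label{lem:tail}
For an edge job $j$ and an integer $q\ge1$, let
\[
 c_j(q)=q(W-q)+(q-k_j)^2+i_j.
\]
If $C_j=(L+1+q)p+\delta$ with $\delta\ge0$, then
\[
 p\,c_j(q)\le w_jT_j<p\,c_j(q)+W(\delta+1).
\]
\end{lemma}
\begin{proof}
Let $j=(i,k)$. By Table~\ref{tab:jobs}, $T_j=qp+\delta+p(k^2+i)/w_j+\theta$ for
some $0\le\theta<1$. Therefore
\[
 w_jT_j=p\bigl[(W-2k)q+k^2+i\bigr]+w_j(\delta+\theta),
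\]
and the expression in brackets equals $c_j(q)$.
\end{proof}

\section{Structure of low-cost schedules}\label{sec:structure}
In any schedule, call an edge job \emph{early} if it is processed before $Z_n$,
and a \emph{tail job} otherwise. Number the tail jobs $1,2,\ldots$ in processing
order, and let $q_j$ be the position of tail job $j$.

\begin{proposition}[Structure]\label{prop:structure}
Every feasible schedule of cost at most $K$ has the following properties.
\begin{enumerate}
\item[(a)] All the slots $1,\ldots,L$ are occupied. Job $Z_v$ occupies slot
$z_v$, and each early job $j$ occupies slot $i_j$.
\item[(b)] Each tail job $j$ has position $q_j=k_j$.
\item[(c)] The tail jobs together cost at least $p\Lambda$.
\end{enumerate}
\end{proposition}
\begin{proof}
Job $Z_v$ is released at the start of slot $z_v$. In any later slot it would
cost more than $F(p-n)$, which exceeds $K$ by \eqref{eq:K}. So $Z_v$ occupies
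slot $z_v$.

Let $\mathcal E$ and $\mathcal T$ be the sets of early jobs and tail jobs, and
let $t_j$ be the slot of $j\in\mathcal E$. The slots $t_j$ are distinct members
of $I$, and $t_j\ge i_j$ because of the release dates. Hence
$|\mathcal E|\le2m$, so that $2m\le|\mathcal T|\le4m$, and
\begin{equation}\label{eq:early}
 \sum_{j\in\mathcal E}i_j\le\sum_{j\in\mathcal E}t_j\le\sum_{i\in I}i.
\end{equation}
Each $i\in I$ is the first index of exactly two edge jobs, so
$\sum_{j\in\mathcal T}i_j=2\sum_{i\in I}i-\sum_{j\in\mathcal E}i_j
\ge\sum_{i\in I}i$. Since $q(W-q)>0$ for $1\le q\le4m$, we obtain
\begin{equation}\label{eq:main}
 \sum_{j\in\mathcal T}c_j(q_j)
 =\sum_{q=1}^{|\mathcal T|}q(W-q)
  +\sum_{j\in\mathcal T}(q_j-k_j)^2
  +\sum_{j\in\mathcal T}i_j
 \;\ge\;\Lambda+\sum_{j\in\mathcal T}(q_j-k_j)^2.
\end{equation}

Job $Z_n$ completes no earlier than $(L+1)p$, so tail job $j$ completes no
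earlier than $(L+1+q_j)p$. By Lemma~\ref{lem:tail}, the tail jobs cost at least
$p$ times the left side of \eqref{eq:main}. This proves (c).

That left side is an integer, and it is less than $\Lambda+1$ because
$K<p(\Lambda+1)$. It therefore equals $\Lambda$. Consequently every square in
\eqref{eq:main} vanishes, which is (b), and both inequalities in
\eqref{eq:early} are equalities. The first equality gives $t_j=i_j$ for every
early job, and the second shows that every slot of $I$ is occupied. This proves
(a).
\end{proof}

\section{Vertex covers and strong NP-completeness}\label{sec:main}

\begin{theorem}\label{thm:main}
Deciding whether an instance of $\problem$ has a schedule of cost at most $K$ is
strongly NP-complete. It remains so for instances with $N$ jobs in which
$d_j\ge r_j+p$ for all $j$ and every number, including $K$, is at most $N^9$.
\end{theorem}
\begin{proof}
\emph{From a cover to a schedule.}
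Let $S$ be a vertex cover with $|S|\le\kappa$. Put each $Z_v$ in slot $z_v$. For
each edge $e$, write $I_e=\{i,i'\}$ with $v(i)\in S$, and place its four jobs as
follows:
\[
\begin{array}{l|cccc}
 \text{slot} & i & i' & L+2e-1 & L+2e\\ \hline
 \text{job} & (i,2e) & (i',2e-1) & (i,2e-1) & (i',2e)
\end{array}
\]
Start the job of slot $t$ at time $tp+\delta_t$, where
\[
 \delta_t=\begin{cases}
 v-1,&\text{if $t$ is in block $v$ and $v\notin S$},\\
 v,&\text{if $t$ is in block $v$ and $v\in S$},\\
 n,&\text{if $t>L$}.
 \end{cases}
\]
The offsets $\delta_t$ are nondecreasing in $t$, so no jobs overlap. The release
dates are respected, because a job with even second index is early only in the
block of a vertex of $S$.

Early jobs complete by $Lp+n$ and are on time by \eqref{eq:due}. Job $Z_v$ costs
$F$ if $v\in S$ and nothing otherwise. The job $j$ in slot $L+q$ has $k_j=q$ and
completes at $(L+1+q)p+n$. By Lemma~\ref{lem:tail}, it costs less than
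$p\,[q(W-q)+i_j]+W(n+1)$. Each $i\in I$ is the first index of exactly one of the
$2m$ tail jobs, and $2m(n+1)W\le N^2W=F$. The total cost is therefore less than
$p\Lambda+F+\kappa F$. Being an integer, it is at most $K$.

\medskip\noindent
\emph{From a schedule to a cover.}
Take a feasible schedule of cost at most $K$, and let $S$ be the set of vertices
$v$ for which $Z_v$ has tardiness at least $1$.
Proposition~\ref{prop:structure}(c) gives $p\Lambda+F|S|\le K$, so
$|S|\le\kappa$ by \eqref{eq:threshold}.

Consider an edge $e$. By Proposition~\ref{prop:structure}(b), the two jobs
$(i,2e)$ with $i\in I_e$ cannot both be tail jobs, since both would have
position $2e$. Let $(i,2e)$ be one that is early, and let $v=v(i)$. This job
starts no earlier than its release date $ip+v$. By
Proposition~\ref{prop:structure}(a), it occupies slot $i$, and all the slots
from $i$ to $z_v$ are occupied. Hence $Z_v$ starts no earlier than
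$ip+v+(z_v-i)p=z_vp+v$ and has tardiness at least $1$. Thus the endpoint $v$ of
$e$ belongs to $S$, and $S$ is a vertex cover.

\medskip\noindent
\emph{Size and validity of the instance.}
All data are nonnegative integers that can be computed in polynomial time, and
the weights are positive. The condition $d_j\ge r_j+p$ holds for edge jobs by
\eqref{eq:due} and for charge jobs by Table~\ref{tab:jobs}. Weights are at most
$N^4$, release and due dates are at most $(L+1)p+n\le N^6$, and $K<Fp=N^9$ by
\eqref{eq:K}. The reduction is therefore polynomial even with unary encoding.

\medskip\noindent
\emph{Membership in NP.}
The job order serves as a certificate. Given an order, start each job as soon as
it is released and its predecessor is complete. By induction along the order, no
feasible schedule with that order completes any job earlier, so none costs less.
The resulting completion times are integers not exceeding $\max_jr_j+Np$, and
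the cost can be compared with $K$ in polynomial time.
\end{proof}

\noindent\textbf{Remark (Exponential lower bound).}\quad
Under the Exponential Time Hypothesis, VERTEX COVER cannot be solved in time
$2^{o(n+m)}$ \citep[Chapter~14]{cygan2015}. Our instance has $N=4m+n$ jobs.
Under the same hypothesis, $\problem$ therefore cannot be solved in time
$2^{o(N)}$, even when all numbers are at most $N^9$. The $O(N^32^N)$ algorithms
of \citet{gafarov2020} are then optimal up to a constant factor in the exponent.

\section{Conclusion}\label{sec:conclusion}
We have reproved the strong NP-completeness theorem of \citet{chenhall2026} by a
direct reduction from VERTEX COVER. The key point is that a weight and a due
date together can offer a job two prescribed places, one early and one in the
tail, while making every other arrangement more expensive
(Lemma~\ref{lem:tail} and Proposition~\ref{prop:structure}). The covering
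condition then amounts to the fact that two jobs cannot share a position. Both
reductions use a processing time and a number of distinct weights that grow with
the graph, so neither decides the complexity when one of these quantities is a
fixed constant greater than one.

\section*{Data and code availability}
No data or computer calculations are used in this paper.

\end{document}
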